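# A separating-wall proof of the linkage principle for generalized blob algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Woodcock introduced the generalized blob algebras, proved a linkage principle for them, and identified the level-two algebra with the blob algebra. We give short elementary proofs of both results. Linkage follows from one observation: two distinct weights with the same central character are separated by a wall, and reflecting in that wall preserves the central character. This gives the block form of linkage over every field and for all parameters. The identification follows by computing one product in two ways, and we determine exactly when it holds.

## 1. Statements

### The algebras

Let $k$ be a field, $q\in k^\times$ and $\lambda_1,\dots,\lambda_d\in k$. For $n\ge1$, the cyclotomic Hecke algebra $H=H(n,d)$ has generators $X,g_1,\dots,g_{n-1}$ and relations

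$$
\begin{gathered}
(g_r-q)(g_r+q^{-1})=0,\qquad \prod_{i=1}^d(X-\lambda_i)=0,\\
g_rg_{r+1}g_r=g_{r+1}g_rg_{r+1},\qquad g_1Xg_1X=Xg_1Xg_1,\\
g_rg_s=g_sg_r\ \ (|r-s|>1),\qquad g_rX=Xg_r\ \ (r>1).
\end{gathered}
$$

Put $X_1=X$ and $X_{r+1}=g_rX_rg_r$. The *generalized blob algebra* of [MW, (2.8)] is

$$
H^{\mathcal D}(n,d)=H/(E_1,\dots,E_d),\qquad
E_l=\Big(\prod_{i\ne l}(X_1-\lambda_i)(X_2-\lambda_i)\Big)(g_1-q).
$$

Up to units, the $E_l$ are the "preidempotents" of [MW]. For $n=1$ set $H^{\mathcal D}=H$.

### Weights and standard modules

A *weight* is a vector $\mu\in\mathbb Z_{\ge0}^d$ with coordinate sum $n$. Write $e_1,\dots,e_d$ for the unit vectors.

To define the standard modules, first take the parameters to be indeterminates. Let $\mathcal A=\mathbb Z[q^{\pm1},\lambda_1,\dots,\lambda_d]$, with fraction field $\mathcal K$. Ariki and Koike [AK] label the simple $H_{\mathcal K}$-modules by $d$-tuples of partitions. Let $V_\mu$ be the one labelled $((\mu_1),\dots,(\mu_d))$. We use only the properties that fix this labelling:

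- **(V1)** $V_\mu$ is absolutely simple.
- **(V2)** Its restriction to $H_{\mathcal K}(n-1,d)$ is $\bigoplus_{i:\,\mu_i>0}V_{\mu-e_i}$.
- **(V3)** $V_{ne_i}$ is the one-dimensional module $X\mapsto\lambda_i$, $g_r\mapsto q$.

The *standard module* over $k$ is $\Delta_\mu=k\otimes_{\mathcal A}L_\mu$, where $L_\mu\subset V_\mu$ is an $H_{\mathcal A}$-stable lattice, for example the Specht lattice. Our proof works for every choice of lattice. These modules factor through $H^{\mathcal D}$, as we check after Lemma 1.

### Walls

A *wall* is a hyperplane

$$
\{\xi\in\mathbb R^d:\ \xi_i-\xi_j=x\},\qquad\text{where } i\ne j,\quad x\in\mathbb Z,\quad \lambda_j=q^{2x}\lambda_i\ \text{ in }k .
$$

The orthogonal reflection in this wall replaces $(\xi_i,\xi_j)$ by $(\xi_j+x,\ \xi_i-x)$. Let $W$ be the group generated by all these reflections.

This is the "affine Weyl group induced by $k$" of [MW]. The sign of $x$ follows [MW, (3.3)–(3.4)]; it is misprinted in (3.6) there. Since $W$ preserves coordinate sums, passing to $\mathbb R^d/\mathbb R(1,\dots,1)$ does not change which weights lie in the same orbit.

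**Theorem A (linkage).** *Let the field and the parameters be arbitrary. If a composition factor of $\Delta_\mu$ and a composition factor of $\Delta_\nu$ lie in the same block of $H^{\mathcal D}(n,d)$, or even of $H(n,d)$, then $\nu\in W\mu$.*

*In particular, $\nu\in W\mu$ whenever $\Delta_\mu$ and $\Delta_\nu$ share a composition factor, and whenever $\operatorname{Hom}(\Delta_\mu,\Delta_\nu)\neq0$.*

### The blob algebra

For $d=2$, put $[2]=q+q^{-1}$ and

$$
\delta=\lambda_1-\lambda_2,\qquad \kappa=q^{-1}\lambda_1-q\lambda_2,\qquad \kappa'=q\lambda_1-q^{-1}\lambda_2=[2]\delta-\kappa .
$$

The blob algebra $b_n$ has generators $U_0,\dots,U_{n-1}$ and relations

$$
\begin{gathered}
U_0^2=-\delta U_0,\qquad U_1U_0U_1=\kappa U_1,\qquad U_r^2=-[2]U_r\ \ (r\ge1),\\
U_rU_sU_r=U_r\ \ (r,s\ge1,\ |r-s|=1),\qquad U_rU_s=U_sU_r\ \ (|r-s|>1).
\end{gathered}
$$

The normalization in [MW] is $\lambda_1=q^{m}/(q-q^{-1})$ and $\lambda_2=q^{-m}/(q-q^{-1})$. There $(\kappa,\delta,\kappa')=([m-1],[m],[m+1])$.

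**Theorem B (identification).** *Let $d=2$ and $n\geq 2$.*

1. *Over any commutative ring in which $q$ is a unit, $X\mapsto U_0+\lambda_1$ and $g_r\mapsto U_r+q$ define a surjection $\phi:H^{\mathcal D}(n,2)\to b_n$. Its kernel is annihilated by $\delta\kappa\kappa'$, and by $\delta$ alone if $n=2$.*
2. *Over a field and for $n\ge3$, the map $\phi$ is an isomorphism if and only if $\delta\kappa\kappa'\ne0$.*

For $n=1$ the two presentations coincide.

## 2. Previous work and what is new

The paper [MW] labels no statement "Theorem". Its main results on the new algebras are the linkage principle (3.7), whose strongest form is the block statement I6, and the identification (4.4). We prove both. We do not treat the blob decomposition numbers, which [MW] takes from [MW00], or the tensor space representations constructed in [MW].

**Linkage.** The proof in [MW] works over $\mathbb C$ with distinct $\lambda_i$. It triangularizes the $X_r$ on a basis of walks and introduces orbits of walks and factor sets. It then shows that two walks have the same sequence of eigenvalues exactly when they lie in the same walk orbit. The block statement needs the further assumption that every simple module occurs in the head of a standard module.

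Later treatments, by Bowman, Cox and Speyer [BCS], Bowman and Cox [BC], and Libedinsky and Plaza [LP], also use reflected paths. They work with graded cellular bases under separation conditions on the parameters. They obtain finer results, such as strong linkage, which we do not claim.

It is classical that symmetric polynomials in the $X_r$ make the multiset of residues a block invariant [GL96]; the converse is due to Lyle and Mathas [LM]. To obtain linkage from this, one must pass from equal *multisets* of residues to equal $W$-orbits. The walk argument starts from equal *sequences*, which need not exist (see the example in §3).

The new step is Lemma 2, which makes this passage in one paragraph. It uses no walks, tableau bases, cellularity or quasi-heredity. It needs no structural information about $W$ and no case distinction for roots of unity. It combines two older ideas: moving the tail of a row, which is the endpoint version of the walk reflections of [MW], and the decreasing-distance argument used to prove that an affine Weyl group is transitive on alcoves [Hu, Ch. 4].

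**The identification.** The description of $b_n$ as a quotient of the type $B$ Hecke algebra, with the Temperley–Lieb relation imposed, is standard; see [GL03, PZ]. The substance of [MW, (4.4)] is that this relation already follows from $E_1=E_2=0$. The proof there expands three elements of the ideal and combines them. It assumes $[3]!\,[m-1][m+1]\neq0$ and leaves the other cases to "a more tedious calculation". The isomorphism is used in [PR] under restrictions on the parameters, and [LV] gives a related presentation in the semisimple case.

Our Lemma 3 computes one product in two ways and never divides by $[2]$ or $[3]$. Theorem B(2) shows that no parameters are lost. For $n\geq3$ and $[m-1][m][m+1]=0$, the isomorphism asserted in [MW, (4.4)] is false with the definition (2.8).

To my knowledge, the proofs of Lemmas 2 and 3 are new. Lemma 1 is well known and is proved here for completeness. No result of [MW] is used.

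## 3. Proof of Theorem A

View a weight $\mu$ as $d$ rows of boxes,

$$
[\mu]=\{(i,a):\ 1\le i\le d,\ \ 0\le a<\mu_i\}.
$$

The *residue* of the box $(i,a)$ is $q^{2a}\lambda_i$. Set

$$
Z_n(z)=\prod_{r=1}^n(z-X_r),\qquad F_\mu(z)=\prod_{(i,a)\in[\mu]}(z-q^{2a}\lambda_i).
$$

**Lemma 1 (standard).** *The coefficients of $Z_n(z)$ are central in $H$, and $Z_n(z)$ acts on $\Delta_\mu$ as $F_\mu(z)$.*

*Proof.* The generator $g_r$ commutes with $X_s$ for $s\ne r,r+1$. This is clear for $s<r$. For $s=r+2$, apply the braid relation twice to $g_r\cdot g_{r+1}g_rX_rg_rg_{r+1}$; larger $s$ follow. Also $X_1$ commutes with $X_2$, hence with every $X_s$. As $X_r$ is a word in $X_1,g_1,\dots,g_{r-1}$, the $X_s$ commute pairwise. Finally,

$$
\begin{gathered}
g_rX_r=X_{r+1}g_r-(q-q^{-1})X_{r+1},\qquad g_rX_{r+1}=X_rg_r+(q-q^{-1})X_{r+1},\\
g_rX_rX_{r+1}=X_{r+1}X_rg_r .
\end{gathered}
$$

So $g_r$ commutes with $(z-X_r)(z-X_{r+1})$, and $Z_n(z)$ is central.

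It suffices to compute the action on $V_\mu$, and we use induction on $n$. If $\mu=ne_i$, then $X_r$ acts as $q^{2(r-1)}\lambda_i$ by (V3), as required.

Otherwise $\mu$ has two nonempty rows $i,j$. By (V1), $Z_n(z)$ acts as a monic polynomial $P\in\mathcal K[z]$ of degree $n$. Since $Z_n=(z-X_n)Z_{n-1}$, property (V2) and induction show that $P$ vanishes at all roots of $F_{\mu-e_i}$ and of $F_{\mu-e_j}$. Together these are all $n$ residues of $\mu$, which are distinct in $\mathcal K$. Hence $P=F_\mu$. ∎

In particular, for $i\neq j$ the element $(X_1-\lambda_h)(X_2-\lambda_h)$ kills $V_{e_i+e_j}$ for both $h=i$ and $h=j$. Also $g_1-q$ kills $V_{2e_i}$. By (V2), every $E_l$ kills every $V_\mu$, so $\Delta_\mu$ is an $H^{\mathcal D}$-module.

**Lemma 2 (separating wall).** *If $F_\mu=F_\nu$ in $k[z]$, then $\nu\in W\mu$.*

*Proof.* Use induction on the integer $\|\mu-\nu\|^2$. Suppose $\mu\ne\nu$, and choose $j$ with $\mu_j<\nu_j$. Cancel the common boxes from $F_\mu=F_\nu$. This shows that the box $(j,\mu_j)\in[\nu]\setminus[\mu]$ has the same residue as some box $(i,a)\in[\mu]\setminus[\nu]$. Thus

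$$
q^{2\mu_j}\lambda_j=q^{2a}\lambda_i,\qquad \nu_i\le a<\mu_i,\qquad i\ne j .
$$

Put $x=a-\mu_j$. Then $\xi_i-\xi_j=x$ is a wall, and it strictly separates $\mu$ from $\nu$:

$$
\nu_i-\nu_j<x<\mu_i-\mu_j .
$$

The mirror image $\mu'$ of $\mu$ in this wall is therefore strictly closer to $\nu$. Explicitly,

$$
\|\mu-\nu\|^2-\|\mu'-\nu\|^2=2(\mu_i-\mu_j-x)(x-\nu_i+\nu_j)>0 .
$$

We have $\mu'_i=a$ and $\mu'_j=\mu_j+(\mu_i-a)$. So $\mu'$ is the weight obtained by moving the box $(i,a+t)$ to $(j,\mu_j+t)$ for $0\le t<\mu_i-a$. Each moved box keeps its residue, so $F_{\mu'}=F_\mu=F_\nu$. By induction, $\nu\in W\mu'=W\mu$. ∎

**Proof of Theorem A.** The centre of a block of a finite-dimensional algebra is a local ring. Hence a central element cannot act by two different scalars on nonzero modules of one block. Apply this to the coefficients of $Z_n(z)$, in $H$ or in $H^{\mathcal D}$. Lemma 1 gives $F_\mu=F_\nu$, and Lemma 2 gives $\nu\in W\mu$. ∎

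**Example.** Let $q^2$ have order $4$ and let $(\lambda_1,\lambda_2)=(1,-1)$. The weights $(4,0)$ and $(0,4)$ both have $F=z^4-1$. Each is reached by a single walk, and the two residue sequences differ at the first step. Lemma 2 links them by $(4,0)\to(2,2)\to(0,4)$, using the walls $\xi_1-\xi_2=2$ and $\xi_1-\xi_2=-2$.

**Remark.** The converse of Lemma 2 also holds, so the central character detects exactly the $W$-orbit. Define $\Phi_i:\mathbb Z\to k(z)^\times$ by $\Phi_i(0)=1$ and $\Phi_i(a+1)=(z-q^{2a}\lambda_i)\Phi_i(a)$. Extend $F$ to $\mathbb Z^d$ by $F_\xi=\prod_i\Phi_i(\xi_i)$. If $\lambda_j=q^{2x}\lambda_i$, then $\Phi_j(a)=\Phi_i(a+x)/\Phi_i(x)$. The corresponding reflection exchanges $\xi_i$ and $\xi_j+x$, so it preserves $F_\xi$.

## 4. Proof of Theorem B

Put $u_r=g_r-q$, $u=u_1$ and $v=X-\lambda_1$, and define

$$
\rho=uvu-\kappa u,\qquad f_r=u_ru_{r+1}u_r-u_r,\qquad f=f_1 .
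$$

If $n=2$, set $f=0$.

### Step 1: $b_n=H/(\rho,f)$

In the new generators, the quadratic and cyclotomic relations of $H$ read

$$
u_r^2=-[2]u_r,\qquad v^2=-\delta v .
$$

Given these, the braid relation for $g_r,g_{r+1}$ reads

$$
f_r=u_{r+1}u_ru_{r+1}-u_{r+1}. \tag{1}
$$

Expanding $X_2=(u+q)(v+\lambda_1)(u+q)$ gives

$$
X_2=\rho+q\,(uv+vu+\delta u)+q^2X .
$$

The bracket commutes with $v$, since multiplying it by $v$ on either side gives $vuv$. So the relation $X_2X=XX_2$ reads $\rho v=v\rho$. The remaining relations say that distant generators commute.

Comparing presentations, $H/(\rho,f_1,\dots,f_{n-2})=b_n$, with $v=U_0$ and $u_r=U_r$. Conjugation by $g_1\cdots g_{n-1}$ sends $u_r$ to $u_{r+1}$ for $r\le n-2$, so all the $f_r$ are conjugate. Hence $b_n=H/(\rho,f)$ for all parameters.

### Step 2: the elements $E_1$ and $E_2$

Since $g_1u=-q^{-1}u$, we have $X_2u=-q^{-1}(u+q)Xu$. Therefore

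$$
(X_1+X_2-\lambda_1-\lambda_2)\,u=-q^{-1}uXu-(\lambda_1+\lambda_2)u=-q^{-1}\rho .
$$

Multiply on the left by $X_1-\lambda_2$ or by $X_1-\lambda_1$, and use $(X_1-\lambda_1)(X_1-\lambda_2)=0$. This gives

$$
E_1=-q^{-1}(v+\delta)\rho,\qquad E_2=-q^{-1}v\rho . \tag{2}
$$

Thus $E_1,E_2\in(\rho)$. By Step 1, the map $\phi$ exists and is onto, and its kernel is generated by $\rho$ and $f$. Moreover, $\delta\rho=q(E_2-E_1)$ vanishes in $H^{\mathcal D}$.

### Step 3: the Temperley–Lieb relation

**Lemma 3.** *Let $n\ge3$. In $H/(\rho)$ we have $\kappa\kappa' f=0$.*

*Proof.* By (1), $f=u_1(u_2u_1-1)=u_2(u_1u_2-1)$. Using $u_1vu_1=\kappa u_1$ and $u_2v=vu_2$, we get

$$
u_1f=u_2f=-[2]f,\qquad u_1vf=\kappa f,\qquad u_2vf=-[2]vf .
$$

Now compute $fvf$ in two ways:

$$
\begin{aligned}
fvf&=(u_1u_2-1)\,u_1vf=\kappa[2]^2f-\kappa f,\\
fvf&=(u_2u_1-1)\,u_2vf=\kappa[2]^2f+[2]vf .
\end{aligned}
$$

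Hence $[2]vf=-\kappa f$. Since $v(v+\delta)=0$,

$$
0=[2]^2\,v(v+\delta)f=-\kappa\,([2]\delta-\kappa)f=-\kappa\kappa'f . \qquad ∎
$$

In $H^{\mathcal D}$, the element $\kappa\kappa'f$ therefore lies in the ideal $(\rho)$, and $\delta$ annihilates that ideal. So $\delta\kappa\kappa'$ annihilates $\ker\phi=(\rho,f)$. For $n=2$ the factor $\delta$ suffices. This proves part 1, and with it the "if" direction of part 2.

### Step 4: the condition is necessary

Work over a field, with $n\ge3$. Let $\mathcal H_n$ be the Iwahori–Hecke algebra of the symmetric group. For $l=1,2$, define $\pi_l:H\to\mathcal H_n$ by $g_r\mapsto g_r$ and $X\mapsto\lambda_l$. Then $\pi_1(v)=0$ and $\pi_2(v)=-\delta$, so (2) gives

$$
\pi_1(E_1)=q^{-1}\delta\kappa\,u,\qquad \pi_1(E_2)=0,\qquad
\pi_2(E_1)=0,\qquad \pi_2(E_2)=q^{-1}\delta\kappa'u .
$$

If $\delta\kappa\kappa'=0$, one of the maps $\pi_l$ factors through $H^{\mathcal D}(n,2)$. But $\pi_l(f)\ne0$, because $g_1g_2g_1$ occurs in it with coefficient $1$ in the standard basis of $\mathcal H_n$. Hence $f$ is a nonzero element of $\ker\phi$. This proves part 2. ∎

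In the excluded cases $\dim H^{\mathcal D}(n,2)>\dim b_n$, so no other map is an isomorphism either.

**Remark.** A change of definition removes the exceptions. Over $\mathcal A$, part 1 says that $\ker\phi$ is torsion, while $b_n$ is free over $\mathcal A$ by its diagram basis [CGM]. So $b_n$ is exactly $H^{\mathcal D}_{\mathcal A}(n,2)$ modulo its $\mathcal A$-torsion. If the torsion is removed before specializing, the identification holds for all parameters.
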